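\documentclass[twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Exact Miscibility Boundary of Harmonically Trapped Two-component Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the miscibility boundary of a binary Bose-Einstein condensate with equal atom numbers and equal self-interactions. For every harmonic trap in one, two or three dimensions, and for every atom number, we prove that the mixed state is the unique ground state of the Gross-Pitaevskii energy if and only if it is linearly stable. No ansatz, asymptotic limit or symmetry of the competing states is assumed. The critical interspecies coupling is thus given exactly by one linear eigenvalue. We further prove that the transition is of second order, with exponent $1/2$, and that the Gaussian miscibility formula of Navarro, Carretero-Gonz\'alez and Kevrekidis is a strict upper bound for the true threshold. Finally, we construct an anharmonic trap in which a linearly stable mixed state is not the ground state.
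\end{abstract}

\maketitle

\section{Introduction}

Over the last three decades, Bose-Einstein condensates (BECs) have become a standard setting for the study of nonlinear waves, largely because the Gross-Pitaevskii (GP) equation describes them so well \cite{books}. Binary condensates add the possibility of phase separation. This has been observed and tuned in experiments \cite{exp}, and it has motivated theoretical work on ground states \cite{early}, domain walls \cite{abcp}, strongly segregated and Thomas-Fermi limits \cite{segr}, and spin oscillations and fluctuations near the transition \cite{spin}.

Let $g$ be the ratio of the interspecies to the intraspecies repulsion. A uniform mixture separates at $g=1$, but a trap delays the separation. Using a Gaussian ansatz in one dimension (1D), Navarro, Carretero-Gonz\'alez and Kevrekidis \cite{nck} obtained the approximate threshold
\begin{equation}
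g_{\rm G}=\frac{6\mu+3\sqrt{15\Omega^2+4\mu^2}}{26\mu-7\sqrt{15\Omega^2+4\mu^2}},
\label{gauss}
\end{equation}
where $\mu$ is the chemical potential and $\Omega<4\sqrt2\mu/7$ is the trap frequency. Their ansatz gave a subcritical bifurcation, whereas their numerical solutions showed a supercritical one.

Several later works sharpened this picture. Wen {\it et al.}~\cite{wen} found numerically a continuous transition in boxes and in isotropic traps. In a box, they also proved that the mixed state remains the ground state on some interval beyond $g=1$, without identifying its end. Contreras, Pelinovsky and Slastikov \cite{cps} treated sufficiently weak 1D traps at fixed chemical potential. They proved that, up to a linear threshold, the mixed state minimizes the energy among states with the mirror symmetry $u_1(x)=u_2(-x)$. Without that symmetry it is a saddle point of their functional for all $g>1$. Recently Liu, Du and Zhao \cite{liu} computed the 1D linear threshold at fixed atom numbers. They found $g-1\simeq1.822\,\Omega^2/\mu^2$ for weak traps, and a supercritical bifurcation in each case examined.

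These results leave open whether the linear threshold is the phase boundary. For $g>1$ the energy is not convex in the densities, so the usual uniqueness arguments \cite{bao,ans} fail. A distant configuration, such as a core surrounded by a shell, could then become the ground state while the mixed state is still stable. Our aim is to prove that this never happens in a harmonic trap in up to three dimensions, whatever its strength or anisotropy.

The presentation proceeds as follows. In Sec.~\ref{sec:model} we set up the model and state the miscibility condition, which is proved in Sec.~\ref{sec:proof}. In Sec.~\ref{sec:bif} we obtain the order of the transition. In Sec.~\ref{sec:diagram} we derive explicit bounds on the phase diagram and compare them with Eq.~(\ref{gauss}). Section~\ref{sec:anh} shows that the condition fails for general traps, and Sec.~\ref{sec:conclu} contains a summary and some open questions.

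\section{Variational Model\label{sec:model}}

\subsection{Coupled Equations}

In dimension $d\le3$ we consider the rescaled GP system
\begin{equation}
i\partial_tu_j=\left(H+|u_j|^2+g|u_{3-j}|^2\right)u_j,\quad j=1,2,
\label{gp}
\end{equation}
with $H=-\frac12\Delta+V$ and $V=\frac12\sum_i\Omega_i^2x_i^2$. The smallest trap frequency is $\Omega=\Omega_1>0$, and the lowest eigenvalue of $H$ is $\mu_0=\frac12\sum_i\Omega_i$. A \emph{ground state} is a global minimizer of
\begin{equation*}
E=\int\sum_j\left(u_j^*Hu_j+\tfrac12|u_j|^4\right)+g|u_1u_2|^2\,dx
\end{equation*}
subject to $\int|u_1|^2=\int|u_2|^2=N$. Ground states exist because the energy space $\Sigma=\{u\in H^1:|x|u\in L^2\}$ embeds compactly in $L^2\cap L^4$. The convex case $0\le g\le1$ is known \cite{bao}, so we take $g>1$ and put
\begin{equation*}
\kappa=\frac{g-1}{g+1}\in(0,1).
\end{equation*}

We use the following standard facts on a single condensate \cite{lsy,bao}. For each $\mu>\mu_0$ the equation $H\phi+\phi^3=\mu\phi$ has a unique positive solution in $\Sigma$. It is a Schwartz function, even in each coordinate, with $\rho:=\phi^2\le\mu$. It depends smoothly on $\mu$, and $m=\int\rho$ increases from $0$ to $\infty$ with $\mu$. The \emph{mixed state} is
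\begin{equation*}
u_1=u_2=\frac{\phi}{\sqrt{1+g}},\qquad N=\frac{m}{1+g}.
\end{equation*}
As in Ref.~\cite{nck}, we label the parameters by $(\mu,g)$. This covers every pair $(N,g)$ exactly once.

\subsection{Properties of the Mixed State}

It is convenient to work with the weighted quantities
\begin{gather*}
\av f=\frac1m\int f\rho\,dx,\qquad \cD(f)=\tfrac12\av{|\nabla f|^2},\\
b=-\frac{\nabla\phi}{\phi},\qquad \cA=-\tfrac12\Delta+b\cdot\nabla .
\end{gather*}
Here and below $f$ is real and $\phi f\in\Sigma$. The operator $\cA$ is symmetric with respect to $\av{\cdot}$, and its quadratic form is $\cD$. Multiplication by $\phi$ turns it into $L=H+\rho-\mu$, which has compact resolvent, Schwartz eigenfunctions and kernel spanned by $\phi$.

The equation for $\phi$ reads $\frac12(|b|^2-\nabla\cdot b)=V+\rho-\mu$. Differentiating it once and twice, with $B_{ij}=\partial_ib_j$, gives
\begin{align}
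(\cA+2\rho)b_i&=\Omega_i^2x_i,\label{kohn}\\
\cA B+B^2&=\operatorname{Hess}(V+\rho).\label{riccati}
\end{align}
Together with $\cA x_i=b_i$, Eq.~(\ref{kohn}) describes the rigid dipole oscillation of the cloud \cite{stringari}. Integration by parts gives
\begin{equation}
\av{x_ib_i}=\tfrac12,\qquad \av{\rho\,b_if}=\tfrac14\av{\rho\,\partial_if}.
\label{parts}
\end{equation}

We also need the pointwise bounds
\begin{equation}
B\ge0,\qquad 0\le x_ib_i\le\Omega_ix_i^2 .
\label{shape}
\end{equation}
The first is the log-concavity of $\phi$, which is known \cite{lsy}. We include a proof for all $d\le3$ by Korevaar's method \cite{korevaar}.

Let $U=-\ln(\phi/\max\phi)\ge0$ and $U_0=\frac12\sum_i\Omega_ix_i^2$. Outside a large ball, $e^{-tU_0}$ is a supersolution for $L$ if $0<t<1$ and a subsolution if $t>1$. Hence $U/U_0\to1$ at infinity, and for $\epsilon>0$ the function
\begin{equation*}
(1+\epsilon)[U(x)+U(y)]-2U(z),\qquad z=\tfrac12(x+y),
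\end{equation*}
attains its minimum. If $U$ is not convex, this minimum lies below a fixed $-c<0$ for all small $\epsilon$. At the minimum point we then have $\rho(x)+\rho(y)\ge2e^c\rho(z)$, as well as
\begin{gather*}
(1+\epsilon)\nabla U(x)=(1+\epsilon)\nabla U(y)=\nabla U(z),\\
(1+\epsilon)[\Delta U(x)+\Delta U(y)]\ge2\Delta U(z).
\end{gather*}
Inserting $\Delta U=|\nabla U|^2-2(V+\rho-\mu)$ and using the convexity of $V$ yields $\epsilon V(z)+(e^c-1)\rho(z)\le\epsilon\mu$. This is impossible for small $\epsilon$, since $\rho$ has a positive minimum on $\{V\le\mu\}$. Thus $B\ge0$, and $x_ib_i\ge0$ follows by evenness.

Finally, $h=\phi(\Omega_ix_i-b_i)$ vanishes on $x_i=0$. By Eq.~(\ref{kohn}) it satisfies $(L+\Omega_i)h=2\rho\phi b_i\ge0$ for $x_i>0$. Since $L\ge0$, testing with the negative part of $h$ gives $h\ge0$ there. This completes the proof of (\ref{shape}).

\subsection{Miscibility Condition\label{sec:statement}}

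Substituting $u_{1,2}=e^{-i\mu t}\phi[1\pm(f+ik)]/\sqrt{1+g}$ in Eq.~(\ref{gp}) and linearizing, we find
\begin{equation*}
\partial_tf=\cA k,\qquad \partial_tk=-(\cA-2\kappa\rho)f .
\end{equation*}
The squared frequencies are the eigenvalues of $\cA^{1/2}(\cA-2\kappa\rho)\cA^{1/2}$. For in-phase perturbations $-2\kappa\rho$ is replaced by $2\rho$, and there is no instability. Hence an exponentially growing mode exists exactly when $\kappa$ exceeds
\begin{equation}
\kappa_c(\mu)=\min_{\av f=0}\frac{\cD(f)}{2\av{\rho f^2}}
=\min_{\int\phi^2f=0}\frac{\int\phi^2|\nabla f|^2}{4\int\phi^4f^2}.
\label{kc}
\end{equation}
By compactness the minimum is positive and is attained at some $f_c$ with $\av{f_c^2}=1$. We define
\begin{equation}
g_c=\frac{1+\kappa_c}{1-\kappa_c}
\label{gc}
\end{equation}
if $\kappa_c<1$, and $g_c=\infty$ otherwise.

Our main result is that, for all $d\le3$, all trap frequencies and all $\mu>\mu_0$, the following statements hold.
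\begin{itemize}
\item[(i)] For $1<g\le g_c$ the mixed state is the only ground state, up to a constant phase in each component.
\item[(ii)] For $g>g_c$ the mixed state is not a local minimizer, and every ground state has $|u_1|\not\equiv|u_2|$.
\item[(iii)] As $g\downarrow g_c<\infty$, the moduli of all ground states converge in $\Sigma$ to the mixed state, and
\begin{gather*}
\big\||u_1|^2-|u_2|^2\big\|_{L^2}\asymp(g-g_c)^{1/2},\\
E_{\rm mix}-E\asymp(g-g_c)^2 .
\end{gather*}
\end{itemize}
Here $E_{\rm mix}$ is the energy of the mixed state, and $\asymp$ means that the ratio of the two sides stays between two positive constants. Statement (ii) is elementary. The new content is in (i) and (iii).

\section{Phase Separation\label{sec:proof}}

In this section we assume $0<\kappa\le\kappa_c$, that is,
\begin{equation}
\cD(f)\ge2\kappa\av{\rho f^2}\quad\text{whenever }\av f=0 .
\label{stab}
\end{equation}
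We introduce the spectral gap and a response coefficient,
\begin{equation*}
\gamma=\min_{\av f=0}\frac{\cD(f)}{\av{f^2}},\qquad
\chi=\sup_{\av f=0}\frac{\av{\rho f}^2}{\cD(f)} .
\end{equation*}
The proof of (i) has two parts. We first show, without using the form of $V$, that it suffices to have
\begin{equation}
4\kappa^2\chi\le\gamma .
\label{crit}
\end{equation}
We then show that in a harmonic trap (\ref{stab}) implies (\ref{crit}).

\subsection{Reduction to a Linear Criterion}

Taking moduli does not increase $E$, so we may consider $u_j\ge0$. Following the splitting method of Ref.~\cite{lm}, we write
\begin{equation*}
u_{1,2}=\frac{\phi\,(P\pm Q)}{\sqrt{1+g}} .
\end{equation*}
The two constraints become
\begin{equation*}
\av{PQ}=0,\qquad\av{P^2}=1-s,\qquad\av{Q^2}=s,
\end{equation*}
with $0\le s\le\frac12$ because $|Q|\le P$. Using $H=L-\rho+\mu$, the excess energy $F=(E-E_{\rm mix})/2N$ is
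\begin{multline}
F=\cD(P)+\cD(Q)-2\kappa\av{\rho Q^2}\\
+\tfrac\kappa2\av{\rho(P^2-Q^2-1)^2}\\
+\tfrac{1-\kappa}2\av{\rho(P^2+Q^2-1)^2}.
\label{F}
\end{multline}
The difficulty is that $Q$ is orthogonal to $P$ rather than to the constants, so (\ref{stab}) cannot be applied to $Q$.

We first center the quartic terms at their mean values. Set
\begin{multline*}
R=\tfrac\kappa2\av{\rho(P^2-Q^2-1+2s)^2}\\
+\tfrac{1-\kappa}2\av{\rho(P^2+Q^2-1)^2}.
\end{multline*}
If $s=0$, then $F=R+\cD(P)$. Otherwise $\hat P=P/\sqrt{1-s}$ and $\hat Q=Q/\sqrt s$ are orthonormal, and expanding the first square gives
\begin{multline}
F-R=(1-s)\cD(\hat P)+s\cD(\hat Q)\\
-2\kappa s(1-s)\av{\rho(\hat P^2+\hat Q^2-1)} .
\label{FR}
\end{multline}

Let $p=\av{\hat P}$ and $q=\av{\hat Q}$. By Bessel's inequality, $\delta=1-p^2-q^2\ge0$. The function
\begin{equation*}
\zeta=p(\hat P-p)+q(\hat Q-q)
\end{equation*}
has $\av\zeta=0$ and $\av{\zeta^2}=\delta(p^2+q^2)$. Moreover,
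\begin{equation*}
\hat P^2+\hat Q^2-1=(\hat P-p)^2+(\hat Q-q)^2+2\zeta-\delta .
\end{equation*}
We insert this in Eq.~(\ref{FR}), apply (\ref{stab}) to $\hat P-p$ and $\hat Q-q$, and drop the nonnegative term with $\delta$. The result is
\begin{align}
F-R&\ge(1-s)^2\cD(\hat P)+s^2\cD(\hat Q)\nonumber\\
&\qquad-4\kappa s(1-s)\av{\rho\zeta}\nonumber\\
&\ge2s(1-s)\Big[\sqrt{\cD(\hat P)\cD(\hat Q)}\nonumber\\
&\qquad\qquad\qquad-2\kappa\sqrt{\chi\cD(\zeta)}\,\Big].
\label{FR2}
\end{align}

It remains to compare the two square roots. The quadratic form $X(f)=\cD(f)/\gamma-\av{f^2}+\av f^2$ is nonnegative and is unchanged when a constant is added to $f$. Write $X(\hat P)=a^2$ and $X(\hat Q)=c^2$ with $a,c\ge0$. The triangle and Cauchy-Schwarz inequalities give
\begin{align*}
\cD(\zeta)/\gamma&\le\delta(p^2+q^2)+(|p|a+|q|c)^2\\
&\le\delta(p^2+q^2)+(a^2+q^2)(p^2+c^2)\\
&\le(\delta+q^2+a^2)(\delta+p^2+c^2)\\
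&=\cD(\hat P)\cD(\hat Q)/\gamma^2 .
\end{align*}
Under condition (\ref{crit}) the bracket in (\ref{FR2}) is therefore nonnegative, and
\begin{equation}
F\ge R\ge0 .
\label{main}
\end{equation}

If $F=0$, then $R=0$, so $P^2$ and $Q^2$ are constant. Being real $H^1_{\rm loc}$ functions, $P$ and $Q$ are then constant, and the constraints force $P=1$, $Q=0$. The moduli of a ground state are thus those of the mixed state. Its phases are constant, since a phase gradient adds kinetic energy. Hence (\ref{crit}) implies (i).

\subsection{Density Excitations}

Both $\gamma$ and $\chi$ will be estimated from an identity for the energy of in-phase perturbations. It is of Bochner type \cite{be}, and it is analogous to the second-variation formulas of optimal transport \cite{ot}.

Let $\theta\in C_c^\infty$, $\xi=\nabla\theta$ and
\begin{equation*}
f=\cA\theta=-\frac{\nabla\cdot(\rho\xi)}{2\rho}.
\end{equation*}
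Then $\nabla f=\cA\xi+B\xi$. We square this relation and treat the cross term with
\begin{equation*}
\xi_i\cA\xi_j+\xi_j\cA\xi_i=\cA(\xi_i\xi_j)+\nabla\xi_i\cdot\nabla\xi_j .
\end{equation*}
The symmetry of $\cA$ and Eq.~(\ref{riccati}) then give
\begin{multline*}
2\cD(f)=\av{|\cA\xi|^2}+\sum_{i,j}\av{B_{ij}\nabla\xi_i\cdot\nabla\xi_j}\\
+\av{\xi\cdot\operatorname{Hess}(V+\rho)\,\xi}.
\end{multline*}
Next, with the pressure $\Pi=\rho^2/2$,
\begin{align*}
&\int[\nabla\cdot(\rho\xi)]^2+\rho\,\xi\cdot(\operatorname{Hess}\rho)\xi\\
&=\int2\Pi(\nabla\cdot\xi)^2+2(\nabla\cdot\xi)\,\xi\cdot\nabla\Pi+\xi\cdot(\operatorname{Hess}\Pi)\xi\\
&=\int\Pi\left[(\nabla\cdot\xi)^2+|\nabla\xi|^2\right].
\end{align*}
The last step is an integration by parts, using $\partial_i\xi_j=\partial_j\xi_i$. Combining the two formulas, we obtain
\begin{multline}
\cD(f)+2\av{\rho f^2}=\tfrac12\sum_i\av{(\cA\xi_i)^2+\Omega_i^2\xi_i^2}\\
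+\tfrac12\sum_{i,j}\av{B_{ij}\nabla\xi_i\cdot\nabla\xi_j}\\
+\tfrac14\av{\rho[(\nabla\cdot\xi)^2+|\nabla\xi|^2]} .
\label{bochner}
\end{multline}
By (\ref{shape}), every term on the right is nonnegative.

\subsection{Gap and Response}

Equation (\ref{bochner}) implies $\cD(f)+2\av{\rho f^2}\ge\Omega^2\cD(\theta)$. By density this extends to all $\theta$ with $\phi\theta$ in the Schwartz class. Choosing $\cA\theta=\gamma\theta$ with $\av{\theta^2}=1$, we get
\begin{equation}
\gamma\left(\gamma+2\av{\rho\theta^2}\right)\ge\Omega^2 .
\label{gap0}
\end{equation}
Since $2\av{\rho\theta^2}\le\gamma/\kappa$ by (\ref{stab}), it follows that
\begin{equation}
\gamma\ge\kappa\rho_*,\qquad \rho_*:=\frac{\Omega}{\sqrt{\kappa(1+\kappa)}} .
\label{gap}
\end{equation}

The same number $\rho_*$ bounds the mean density. Pairing Eq.~(\ref{kohn}) with $b_i$ gives
\begin{equation}
\cD(b_i)+2\av{\rho b_i^2}=\tfrac12\Omega_i^2 .
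\label{sum}
\end{equation}
Applying (\ref{stab}) to the odd functions $x_i$ and $b_i$, we find
\begin{equation}
\av{\rho x_i^2}\le\frac1{4\kappa},\qquad
\av{\rho b_i^2}\le\frac{\Omega_i^2}{4(1+\kappa)} .
\label{moments}
\end{equation}
By (\ref{parts}), $\av\rho=4\av{\rho x_1b_1}$, so the Cauchy-Schwarz inequality yields
\begin{equation}
\av\rho<\rho_* .
\label{mean}
\end{equation}
The inequality is strict because $b_1\propto x_1$ would make $\rho$ constant in Eq.~(\ref{kohn}).

To estimate $\chi$, we return to $\theta\in C_c^\infty$ and put
\begin{equation*}
t_i=\av{\rho b_i\xi_i}=\tfrac14\av{\rho\,\partial_i\xi_i}.
\end{equation*}
Since $f=b\cdot\xi-\frac12\nabla\cdot\xi$, we have $\av{\rho f}=-\sum_it_i$. By the Cauchy-Schwarz inequality, the last line of Eq.~(\ref{bochner}) is at least
\begin{equation*}
\frac4{\av\rho}\Big[\av{\rho f}^2+\sum_it_i^2\Big].
\end{equation*}
For the first line, note that $\av{\rho b_i}=0$. Also, (\ref{parts}) and (\ref{shape}) give $\av{\rho b_i^2}\le\Omega_i\av{\rho x_ib_i}=\Omega_i\av\rho/4$. Therefore
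\begin{align*}
\tfrac12\av{(\cA\xi_i)^2+\Omega_i^2\xi_i^2}&\ge\Omega_i\cD(\xi_i)\\
&\ge2\kappa\Omega_i\av{\rho(\xi_i-\av{\xi_i})^2}\\
&\ge\frac{2\kappa\Omega_it_i^2}{\av{\rho b_i^2}}\ge\frac{8\kappa t_i^2}{\av\rho}.
\end{align*}
The left side of Eq.~(\ref{bochner}) is at most $(1+1/\kappa)\cD(f)$, and $\sum_it_i^2\ge\av{\rho f}^2/d$. Hence
\begin{equation*}
\frac{1+\kappa}{\kappa}\,\cD(f)\ge\frac{4\av{\rho f}^2}{\av\rho}\Big(1+\frac{1+2\kappa}d\Big).
\end{equation*}
As before, this extends to finite sums of eigenfunctions, and from them to every $f$ with $\av f=0$. We conclude that
\begin{equation}
\chi\le\frac{d(1+\kappa)}{d+1+2\kappa}\,\frac{\av\rho}{4\kappa}.
\label{chi}
\end{equation}

The estimates (\ref{gap})--(\ref{chi}) hold for every $\kappa\in(0,\kappa_c]$, including values $\kappa\ge1$. The first fraction in (\ref{chi}) is at most one when $(d-2)\kappa\le1$, and so for all $d\le3$ and $\kappa<1$. In that range
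\begin{equation*}
4\kappa^2\chi\le\kappa\av\rho<\kappa\rho_*\le\gamma .
\end{equation*}
This is condition (\ref{crit}), and statement (i) is proved.

\section{Phase Bifurcation\label{sec:bif}}

We now fix $\mu$ with $\kappa_c<1$ and let $\varepsilon=\kappa-\kappa_c>0$. Positive constants $c$ and $C$ are independent of $\varepsilon$ and may change from line to line.

Equation (\ref{F}) holds for all real $P$, $Q$ that satisfy the constraints. The trial state $P=\sqrt{1-t}$, $Q=\sqrt t\,f_c$ gives
\begin{equation*}
F=-2\varepsilon t\av{\rho f_c^2}+O(t^2).
\end{equation*}
On the other hand, $F\ge0$ whenever $Q=0$. This proves (ii). Optimizing over $t$ also shows that $\min F\le-c\varepsilon^2$ for small $\varepsilon$.

Consider any nonnegative ground state and set
\begin{equation*}
Z=\av{\rho P^2Q^2}=\frac{(1+g)^2}{16m}\int(u_1^2-u_2^2)^2dx .
\end{equation*}
The constraints on $(P,Q)$ do not involve $\kappa$, and Eq.~(\ref{F}) gives $F=F_c-2\varepsilon Z$, where the subscript denotes evaluation at $\kappa_c$. By (\ref{main}),
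\begin{equation}
R_c-2\varepsilon Z\le F\le-c\varepsilon^2 .
\label{sandwich}
\end{equation}
In particular, $Z\ge c\varepsilon$ and $R_c\le2\varepsilon Z$.

Write $P^2=1-s+\alpha$ and $Q^2=s+\beta$. Then $R_c\ge c\av{\rho(\alpha^2+\beta^2)}$, and so
\begin{equation*}
Z=(1-s)\av{\rho Q^2}+\av{\rho\alpha(s+\beta)}\le C(s+R_c).
\end{equation*}
For small $\varepsilon$ it follows that $Z\le Cs$ and $R_c\le C\varepsilon s$.

Since $F<0$, Eq.~(\ref{F}) also gives
\begin{equation}
\cD(P)+\cD(Q)\le2\mu s .
\label{grad}
\end{equation}
Thus $\cD(\hat P)$ and $\cD(\hat Q)$ are at most $2\mu$. By compactness, the quantity
\begin{equation*}
\av{\rho[(\hat P^2-1)^2+(\hat Q^2-1)^2]}
\end{equation*}
attains its minimum over all orthonormal pairs obeying this bound. The minimum is positive, because it could vanish only if $\hat P$ and $\hat Q$ were both constant. Hence $R_c\ge cs^2$, which gives $s\le C\varepsilon$.

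Altogether $s\asymp Z\asymp\varepsilon$, and $-F\asymp\varepsilon^2$ by (\ref{sandwich}). Equation (\ref{grad}) and the gap $\gamma>0$ show that $\phi(P-1)$ and $\phi Q$ are $O(\sqrt\varepsilon)$ in $\Sigma$. This proves (iii). In particular the overlap $N^{-1}\int u_1u_2=1-2s$, which served as the order parameter in Ref.~\cite{wen}, falls below one by an amount of order $g-g_c$.

\section{Phase Diagram\label{sec:diagram}}

\subsection{Explicit Bounds}

We first turn the estimates of Sec.~\ref{sec:proof} into a necessary condition for miscibility. Pairing Eq.~(\ref{kohn}) with $x_i$ gives the virial relation $\Omega_i^2\av{x_i^2}=\av{b_i^2}+\av\rho/2$. Hence
\begin{equation*}
\mu=\av{\tfrac12|b|^2+V+\rho}=\sum_i\av{b_i^2}+\Big(1+\frac d4\Big)\av\rho .
\end{equation*}
Let $\kappa\le\kappa_c$. From (\ref{parts}) and (\ref{moments}) we have $\av{\rho b_i^2}\ge\kappa\av\rho^2/4$. Together with Eq.~(\ref{sum}), this gives
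\begin{equation*}
\av{b_i^2}^2=\av{b_i\cA x_i}^2\le\tfrac12\cD(b_i)\le\tfrac14\left(\Omega_i^2-\kappa\av\rho^2\right).
\end{equation*}
As a function of $\av\rho\in[0,\rho_*]$, the resulting bound on $\mu$ has derivative at least $1-d/4>0$. By (\ref{mean}), miscibility therefore requires
\begin{equation}
\mu<\frac12\sum_i\sqrt{\Omega_i^2-\frac{\Omega^2}{1+\kappa}}
+\frac{(4+d)\,\Omega}{4\sqrt{\kappa(1+\kappa)}} .
\label{upper}
\end{equation}

For $d=1$ this reads
\begin{equation}
\frac\mu\Omega<\frac{2\kappa+5}{4\sqrt{\kappa(1+\kappa)}},
\label{upper1}
\end{equation}
and the right side decreases with $\kappa$. If the two sides are equal, then
\begin{equation*}
\sqrt{15\Omega^2+4\mu^2}=\mu\,\frac{16\kappa+10}{2\kappa+5},
\end{equation*}
and Eq.~(\ref{gauss}) reduces to $g_{\rm G}=(1+\kappa)/(1-\kappa)$. The Gaussian formula is thus exactly the borderline case of (\ref{upper1}), and
\begin{equation*}
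g_c<g_{\rm G}\qquad\text{for all }0<\Omega<4\sqrt2\mu/7 .
\end{equation*}
Moreover, $g_c$ is still finite at $\Omega=4\sqrt2\mu/7$, where $g_{\rm G}$ diverges.

In the other direction, let $\rho_m=\max\rho\le\mu$. Then $\kappa_c\ge\gamma/2\rho_m$, while Eq.~(\ref{gap0}) gives $\gamma(\gamma+2\rho_m)\ge\Omega^2$. Consequently,
\begin{equation}
4\kappa_c(1+\kappa_c)\ge\frac{\Omega^2}{\rho_m^2}\ge\frac{\Omega^2}{\mu^2}.
\label{lower}
\end{equation}
Equations (\ref{upper}) and (\ref{lower}) show that $g_c-1\asymp\Omega^2/\mu^2$ as $\mu\to\infty$, in every harmonic trap.

\subsection{An Exact Point}

At $g=3$, a value that is also solvable for homogeneous domain walls \cite{abcp}, the boundary can be found in closed form. Here $\kappa=1/2$ and $L-2\kappa\rho=H-\mu$. For $\mu>\mu_0+\Omega$ the first excited oscillator state, which is odd, violates (\ref{stab}). For $\mu=\mu_0+\Omega$ it gives equality.

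Let now $\mu\le\mu_0+\Omega$. Then $H-\mu\ge0$ on functions that are odd in some coordinate. On functions even in every coordinate, $H-\mu\ge\Omega(1-2\Pi_0)$, where $\Pi_0$ projects on the oscillator ground state. Since $\int\phi(H-\mu)\phi<0$, we have $\|\Pi_0\phi\|^2>\frac12\|\phi\|^2$. Bessel's inequality then gives $\|\Pi_0w\|^2\le\frac12\|w\|^2$ for all $w\perp\phi$, so (\ref{stab}) holds.

Thus at $g=3$ the ground state is mixed if and only if
\begin{equation*}
\mu\le\Omega+\tfrac12\sum_i\Omega_i ,
\end{equation*}
and $g_c=3$ at equality. In 1D this point is $\mu=3\Omega/2$, where Eq.~(\ref{gauss}) gives $g_{\rm G}\approx5.03$.

\subsection{Quasi-one-dimensional Condensates}

For $d=1$ we can show that the soft mode $f_c$ is odd. Let $\Lambda$ be the minimum of $\cD(f)/\av{\rho f^2}$ over even $f$ with $\av{\rho f}=0$. A minimizer solves $f''-2bf'+2\Lambda\rho f=0$, so $I=2\Lambda f^2+f'^2/\rho$ satisfies $I'=6bf'^2/\rho$. Put $W(x)=\int_x^\infty\rho^2$. Since $b$ is nondecreasing, $4bW\le\rho^2$, and for $x>0$
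\begin{equation*}
(WI)'\le-2\Lambda\rho^2f^2+\tfrac12\rho f'^2 .
\end{equation*}
The bound $W\le\rho^2/4b$ also shows that $WI\to0$ along a sequence $x\to\infty$. Integrating, and using $\int\rho f'^2=2\Lambda\int\rho^2f^2$, we get $f(0)^2\av\rho\ge\frac12\av{\rho f^2}$. The odd function $[f-f(0)]\operatorname{sgn}x$, inserted in Eq.~(\ref{kc}), then gives $\Lambda\ge3\kappa_c$.

For any even $f$ with $\av f=0$, we combine this with (\ref{chi}) at $\kappa=\kappa_c$:
\begin{equation*}
\av{\rho f^2}\le\frac{\cD(f)}\Lambda+\frac{\av{\rho f}^2}{\av\rho}
\le\Big(\frac13+\frac18\Big)\frac{\cD(f)}{\kappa_c}.
\end{equation*}
As $\frac13+\frac18<\frac12$, the minimizer $f_c$ is odd. Hence $\kappa_c$ is the lowest eigenvalue of
\begin{equation*}
-(\phi^2f')'=4\kappa\,\phi^4f\quad(x>0),\qquad f(0)=0 .
\end{equation*}
This eigenvalue is simple, and it defines the bifurcation curve computed in Refs.~\cite{cps,liu}. By (i) and (ii), that curve is the true ground-state boundary.

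The same boundary can be described at fixed $N$. The even function $k=\partial_\mu\phi/\phi$ satisfies
\begin{equation*}
(\cA+2\rho)k=1,\qquad(\cA+b'+2\rho)k'=4\rho bk .
\end{equation*}
By the maximum principle $k>0$, and $k'\ge0$ for $x>0$. On that half-line we may take $f_c>0$, and then $\rho f_c'=4\kappa_c\int_x^\infty\rho^2f_c>0$. The Hellmann-Feynman formula for $H-\mu+(1-2\kappa_c)\rho$ yields
\begin{equation*}
2\av{\rho f_c^2}\frac{d\kappa_c}{d\mu}=-\av{f_cf_c'k'}-4\kappa_c\av{\rho kf_c^2}<0 .
\end{equation*}
At fixed $N$, both $\kappa$ and $\mu$ increase with $g$, and $\kappa_c\to0$ as $g\to\infty$ by (\ref{upper1}). Every $N$ therefore has exactly one critical coupling.

\section{Anharmonic Traps\label{sec:anh}}

Statement (i) does not hold for arbitrary confining potentials. Start from the 1D harmonic trap. Since $\rho_m\to0$ as $\mu\to\mu_0$, Eq.~(\ref{lower}) allows us to fix $\mu$ with $\kappa_c>1$. The profile $\phi$ is not the oscillator ground state, so
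\begin{equation*}
\eta=\frac1m\int\phi H\phi\,dx-\frac\Omega2>0 .
\end{equation*}
Let $V_\ell=\mu+\eta/2$ on the shelves $\ell<|x|<2\ell$, and $V_\ell=V$ elsewhere. Let $\phi_\ell$ be the positive scalar ground state of mass $m$ in this potential, with chemical potential $\mu_\ell$. We consider the limit $\ell\to\infty$.

Choose a partition $J_1^2+J_2^2=1$ with $J_1=1$ on $|x|\le\ell/2$, $J_1=0$ on $|x|\ge\ell$, and derivatives of order $1/\ell$. The functional $G(u)=\int u(H-\mu)u+\frac12u^4$ has $\phi$ as its only nonnegative minimizer. Its counterpart $G_\ell$, with $V_\ell$ in place of $V$, satisfies
\begin{equation*}
G(\phi)\ge G_\ell(\phi_\ell)\ge G(J_1\phi_\ell)+\tfrac\eta2\|J_2\phi_\ell\|^2-o(1).
\end{equation*}
Thus $J_2\phi_\ell\to0$ in $L^2$, and $J_1\phi_\ell$ is a minimizing sequence for $G$. Since $\phi_\ell$ is bounded in $H^1$, we get $\phi_\ell\to\phi$ in $L^2\cap L^\infty$. The energies converge as well, so $\mu_\ell\to\mu$.

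Let $M=L-2\rho$, and let $M_\ell$ be its analogue for $V_\ell$. Since $\kappa_c>1$ and $M\phi\in L^2$, we have $(w,Mw)\ge c\|w\|^2-C(w,\phi)^2$, where $(\cdot,\cdot)$ is the $L^2$ product. For a unit vector $w\perp\phi_\ell$ we have $(J_1w,\phi)=o(1)$ and
\begin{equation*}
(w,M_\ell w)\ge(J_1w,MJ_1w)+\tfrac\eta2\|J_2w\|^2-o(1),
\end{equation*}
both uniformly in $w$. For large $\ell$ the right side is positive, so the mixed state is linearly stable for every $g>1$.

The energy of this state is $E/N=\mu+\Omega/2+\eta+o(1)$. Now put one species in the oscillator ground state and spread the other over a shelf. This gives
\begin{equation*}
E/N\le\mu+\Omega/2+\eta/2+o(1)+O(N),
\end{equation*}
with $N=m/(1+g)$. For large $\ell$ and $g$ the separated configuration has lower energy, so the stable mixed state is not the ground state.

\section{Conclusions\label{sec:conclu}}

We have shown that a balanced binary condensate in a harmonic trap separates exactly when its mixed state becomes linearly unstable. The threshold is given by Eqs.~(\ref{kc}) and (\ref{gc}) in one, two and three dimensions, for any anisotropy and atom number, and the transition is continuous with exponent $1/2$. The approximation (\ref{gauss}) always overestimates the threshold, and Eq.~(\ref{upper}) extends it as a rigorous bound to higher dimensions. The argument rests on the criterion (\ref{crit}), which does not depend on the form of the trap and can be tested in other geometries.

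Several questions remain open. Our results concern ground states, so they do not exclude metastable separated states below $g_c$. Nor do they determine the shape of the ground state far above $g_c$. For $d=2,3$ we have not identified the symmetry of the soft mode or shown that $\kappa_c$ is monotone in $\mu$. It would also be natural to allow unequal atom numbers or self-interactions. In that case the two components of the mixed state generally have different profiles, and the splitting (\ref{F}) would have to be modified.

\end{document}
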